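# The Exact Power of Regular Constraint Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular constraint propagation (RCP) refutes a string constraint by pushing regular languages forwards and backwards through its equations. Hague, Jeż, Lin, Markgraf and Rümmer proved it complete for orderable constraints. We replace this sufficient condition by exact ones. For constraints of arbitrary shape, RCP with the Cut rule has a refutation if and only if there is no solution in the free profinite monoid. Cut is superfluous when all functions can be propagated in both directions. We deduce that RCP is complete for a polynomial-time recognizable fragment that strictly contains the orderable one. We then ask when completeness holds however a solver splits preimages. For systems of constant-free word equations, this happens if and only if the system is orderable after deleting redundant equations, and this can be decided in polynomial time. In the presence of transducers, both forms of completeness are undecidable.

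## 1 Introduction

Many string solvers maintain a regular language for each variable and shrink these languages by taking images and preimages under the functions in the formula. A branch of the search ends when some language becomes empty. The method never rewrites an equation, and it treats concatenation, replacement and transducers alike.

Hague et al. [12] studied this method as a proof system, RCP. Their main theorem says that RCP refutes every unsatisfiable *orderable* constraint, a class containing the straight-line [7] and chain-free [1] fragments. They also gave an unsatisfiable word equation with regular constraints that RCP cannot refute, even with the Cut rule and Nielsen's rule. These results leave open where completeness ends. Their paper also singles out Cut as a rule whose strength is not understood.

Two notions of completeness must be distinguished, because backward propagation splits a preimage into cases and the rule does not prescribe the cases. One may ask that *some* choice of cases leads to a refutation, which is how completeness is defined in [12]. One may also ask that *every* choice does, which is what the proof in [12] establishes. We call the latter *robust* completeness.

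**Contributions.** Our **first contribution** is a characterization with no assumption on the shape of the constraint. RCP with Cut refutes exactly the constraints that have no profinite solution (Theorem 4.2). For concatenation and rational transducers, Cut can be dropped once repeated variables are replaced by copies. For word equations, Nielsen's rule can be dropped as well.

Our **second contribution** is a larger complete fragment (Theorem 4.7). It admits cyclic dependencies between equations, as long as the regular constraints prevent long words from travelling around a cycle.

Our **third contribution** is an exact, polynomial-time criterion for robust completeness on constant-free word equations (Theorem 5.1). For every system that is not orderable up to redundant equations, we construct unsatisfiable regular constraints on which a fair search runs forever. We also show that the two notions of completeness differ, and that neither has a decidable criterion once transducers are allowed.

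**Organization.** Section 2 gives examples and Section 3 fixes the proof system. Section 4 contains the completeness results and Section 5 the lower bounds. Section 6 reviews related work and Section 7 lists what remains open. Auxiliary lemmas are proved in the appendices.

## 2 Motivating Examples

### 2.1 The Choice of Cases

Consider $x=ax$ with $x\in\Sigma^*$. The preimage of $\Sigma^*$ under $w\mapsto aw$ is $\Sigma^*$. If preimages are never split, the language of $x$ always contains some $a^n\Sigma^*$, and propagation does not terminate. The backward rule also allows us to split $\Sigma^*$ into the words of even and of odd length. One more step then closes each branch.

### 2.2 Records with Separators

Let $T$ replace each $a$ by $bb$, and consider
$$x\,\#\,y=T(y\,\#\,z),$$
where $x,y,z$ range over regular subsets of $\{a,b\}^*$. The constraint is not orderable, since $y$ occurs on both sides. However, the separator keeps the two occurrences of $y$ from overlapping. Theorem 4.7 shows that RCP refutes every unsatisfiable instance, although it has no rule that splits the equation at $\#$.

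### 2.3 Solutions in the Limit

The constraint $xy=yx\wedge x\in a^+\wedge y\in a^*ba^*$ is unsatisfiable. Yet for $x=a^{n!}$ and $y=a^{n!}ba^{n!}$, no fixed finite automaton distinguishes $xy$ from $yx$ once $n$ is large. Theorem 4.2 says that such limit solutions are the only obstacle to a refutation.

## 3 The Proof System

### 3.1 String Constraints

Fix a finite alphabet $\Sigma$ with at least two letters. A *constraint* $E\wedge R$ over a finite set $X$ of variables consists of a finite set $E$ of equations $x=f(y_1,\dots,y_k)$, with $k\ge1$, and a regular language $R(x)$ for each $x\in X$. An equation between a variable and a constant is treated as a regular constraint.

A *box* is a Cartesian product of regular languages, and a relation is *recognizable* if it is a finite union of boxes. A function is *forwardable* if images of boxes are effectively regular. It is *backwardable* if preimages of regular languages are effectively recognizable. Every function in a constraint is assumed to have at least one of these properties.

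Rational functions have both properties. A concatenation term, read as a function of its distinct variables, is always backwardable. It is forwardable exactly when no variable is repeated.

For a morphism $h$ from $\Sigma^*$ to a finite monoid, an *$h$-class* is a nonempty set of the form $h^{-1}(m)$.

### 3.2 Rules and Completeness

We use the rules of [8, 12], with intersection built in. They change only $R$.

- **Close.** Close the branch if some $R(x)$ is empty.
- **Fwd-Prop.** For $x=f(y_1,\dots,y_k)$ with $f$ forwardable, intersect $R(x)$ with $f(R(y_1),\dots,R(y_k))$.
- **Bwd-Prop.** For $x=f(y_1,\dots,y_k)$ with $f$ backwardable, write $f^{-1}(R(x))$ as a finite union of boxes. For each box $L_1\times\dots\times L_k$, open a branch in which each $R(y_i)$ is intersected with $L_i$.

The additional rule **Cut** picks a variable $x$ and a regular language $L$, and branches on $R(x)\cap L$ and $R(x)\setminus L$. A *refutation* is a finite proof tree with no open branch.

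Let $Q$ be recognizable, and let $h$ recognize all languages in some decomposition of $Q$ into boxes. A box inside $Q$ stays inside $Q$ when its components are enlarged to the unions of $h$-classes that they meet. Hence $Q$ contains finitely many maximal boxes, and every nonempty box in $Q$ lies in one of them. An RCP proof is *canonical* if each Bwd-Prop step branches on all the maximal boxes.

A *fair search* expands open leaves and applies Close whenever possible. On each infinite branch, it applies every available propagation infinitely often. It may decompose preimages in any way.

**Definition 3.1.** RCP is *complete for $E$* if every unsatisfiable constraint $E\wedge R$ has a refutation. It is *robustly complete for $E$* if every fair search refutes every such constraint.

### 3.3 Orderable Constraints

An equation $x=f(y_1,\dots,y_k)$ is *removable backwards* from $E$ if $f$ is backwardable and $x$ occurs only once in $E$. It is *removable forwards* if $f$ is forwardable and each $y_i$ occurs only once in $E$. The set $E$ is *orderable* if successive removals empty it [12]. Deleting an equation keeps the other removable equations removable. So orderability can be tested greedily, and it passes to subsets.

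The next lemma is the argument behind [12, Theorem 4.2].

**Lemma 3.2.** *Suppose that a sequence of removals turns $E$ into $E'$. Consider a branch from $E\wedge R$ to $E\wedge R'$ on which the corresponding propagations occur in the same order, possibly with other steps in between. If $E'\wedge R'$ is satisfiable, then so is $E\wedge R$.*

*Proof.* Languages only shrink along a branch, so it suffices to undo one removal. After a backward step, the value of $f(y_1,\dots,y_k)$ lies in the previous language of $x$, and we assign it to $x$. After a forward step, the value of $x$ has a preimage in the previous languages of $y_1,\dots,y_k$, and we assign it to these variables. In both cases, the reassigned variables occur in no equation that remains after the removal. ∎

## 4 Completeness beyond Orderable Constraints

### 4.1 Profinite Solutions

We recall standard facts about the free profinite monoid $\widehat{\Sigma^*}$; see [3]. It is a compact metrizable monoid in which $\Sigma^*$ is dense. Every morphism $h$ from $\Sigma^*$ to a finite monoid has a continuous extension $\hat h$. The map $L\mapsto\overline L$ is an isomorphism from the Boolean algebra of regular languages onto that of clopen sets, and $\overline L\cap\Sigma^*=L$. The clopen sets form a basis. The limit $a^\omega=\lim a^{n!}$ exists and is idempotent.

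**Definition 4.1.** A *profinite solution* of $E\wedge R$ is a map $\sigma:X\to\widehat{\Sigma^*}$ such that

- $\sigma(x)\in\overline{R(x)}$ for each variable $x$, and
- for each equation $x=f(y_1,\dots,y_k)$, the tuple $(\sigma(x),\sigma(y_1),\dots,\sigma(y_k))$ lies in the closure of the graph of $f$.

For word equations, the second condition just says that the equations hold in $\widehat{\Sigma^*}$.

**Theorem 4.2.**

1. *A constraint has a refutation in RCP with Cut if and only if it has no profinite solution.*
2. *The same holds without Cut if all functions are backwardable and every variable occurring in $E$ is an argument of some function or the value of a forwardable one. In particular, it holds without Cut if all functions are both forwardable and backwardable.*

Since closures of boxes form a basis, we obtain an exact condition for completeness.

**Corollary 4.3.** *RCP with Cut is complete for $E$ if and only if the solutions of $E$ in words are dense in its profinite solutions. Under the assumption of Theorem 4.2(2), the same is true of RCP.*

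*Proof of Theorem 4.2.* Let $\sigma$ be a profinite solution. We show that it survives on some branch of each rule, so that there is no refutation. Close does not apply, and the claim is clear for Cut.

Consider a propagation on $x=f(y_1,\dots,y_k)$. Choose tuples of words $\bar u_n$ such that $(f(\bar u_n),\bar u_n)$ converges to $(\sigma(x),\sigma(y_1),\dots,\sigma(y_k))$. Closures of regular languages are open, so these tuples eventually lie in $R(x)\times R(y_1)\times\dots\times R(y_k)$. Hence $\sigma$ survives Fwd-Prop. In Bwd-Prop, one of the boxes contains infinitely many $\bar u_n$, and $\sigma$ survives on its branch.

Now suppose there is no profinite solution. We may assume that every variable occurs in $E$, since any other variable either has an empty language or is irrelevant. Given $h$, call a family $(C_x)_{x\in X}$ of $h$-classes *consistent* if
$$C_x\cap R(x)\neq\emptyset\qquad\text{and}\qquad C_x\cap f(C_{y_1},\dots,C_{y_k})\ne\emptyset$$
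for all variables and all equations, respectively. Let $Z_h$ be the set of maps $\sigma$ for which the classes $h^{-1}(\hat h(\sigma(x)))$ are consistent.

The sets $Z_h$ are closed, they satisfy $Z_{h\times h'}\subseteq Z_h\cap Z_{h'}$, and their intersection is the set of profinite solutions. By compactness, some $Z_h$ is empty. For this $h$, no family of classes is consistent.

Use Cut to reach branches on which each language lies inside one $h$-class $C_x$. If some $C_x$ misses the original $R(x)$, the branch closes. Otherwise some equation has $C_x\cap f(C_{y_1},\dots,C_{y_k})=\emptyset$. If $f$ is forwardable, Fwd-Prop empties the language of $x$. If $f$ is backwardable, every box produced by Bwd-Prop is disjoint from $C_{y_1}\times\dots\times C_{y_k}$, and so empties the language of some $y_i$. This proves (1).

For (2), we must confine each variable to an $h$-class without using Cut. For each function $f$ in $E$ and each $h$-class $C$, decompose $f^{-1}(C)$ into boxes. Choose $h'$ recognizing all their components and all $h$-classes. Then each $f$ maps every product of $h'$-classes into a single $h$-class.

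Apply Bwd-Prop once to each equation, subdividing the boxes so that each component lies inside an $h'$-class. This confines every argument to an $h'$-class. Applying Fwd-Prop to the forwardable equations then confines the other variables to $h$-classes. ∎

Consistency of a family of classes is decidable. Trying all morphisms $h$ in turn is therefore a single effective strategy for choosing cuts that succeeds whenever any strategy does.

### 4.2 Propagation Simulates Splitting

To apply Theorem 4.2 we need a tool for proving density. An *atom* is a formula $\rho(x_1,\dots,x_k)$, where $\rho$ is any relation on words. Profinite solutions of atoms are defined using the closure of $\rho$.

An atom is *projectable* in a set of atoms if some of its positions can be declared *private* so that:

- the variables at private positions occur only once in the set, and
- after imposing any regular constraints on the private positions, the projection of $\rho$ to the other positions is recognizable.

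Removable equations are projectable. So is a binary rational relation one of whose variables occurs only once.

**Lemma 4.4.** *If a finite set of atoms can be emptied by successively deleting projectable atoms, then its solutions in words are dense in its profinite solutions.*

The proof is in Appendix A. Applied to $\{z=xu,\ z=yv\}$, the lemma shows that a profinite equality $xu=yv$ is a limit of such equalities between words. Passing to a subsequence gives the known profinite version of Levi's lemma (see [4]):
$$xu=yv\ \Longrightarrow\ \exists t\ \big[(x=yt\wedge tu=v)\ \vee\ (y=xt\wedge u=tv)\big].\tag{1}$$

Nielsen's rule treats $xU=yV$, for distinct variables $x,y$, by substituting $x\mapsto yx'$ or $y\mapsto xy'$ and cancelling the first variable. In the first case, the new regular constraints are given by finitely many boxes that cover all pairs $(y,x')$ with $y\in R(y)$ and $yx'\in R(x)$. The second case, and the rule for suffixes, are symmetric.

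**Corollary 4.5.** *If word equations with regular constraints have a refutation using RCP, Cut and Nielsen's rule, then they have an RCP refutation, once repeated variables in terms are replaced by copies.*

*Proof.* Let $\sigma$ be a profinite solution of a constraint containing $xU=yV$. By (1) and symmetry, assume $\sigma(x)=\sigma(y)t$ and $t\sigma(U)=\sigma(V)$. Then $x'=t$ solves the new equations. The pair $(\sigma(y),t)$ is a limit of pairs of words covered by the boxes, so it lies in the closure of one box. Thus profinite solutions survive Nielsen's rule too, and a refutable constraint has none. Apply Theorem 4.2(2). ∎

In particular, the profinite solution $x=a^\omega$, $y=a^\omega ba^\omega$ of $xyxy=yxyx$ recovers [12, Corollary 5.2]. Refutations here are finite trees, so Corollary 4.5 says nothing about solvers that detect loops.

### 4.3 Almost Orderable Constraints

A *transducer equation* has the form $U=T(V)$, where $U,V\in X^+$ and $T$ is a rational function. Word equations are the case $T=\mathrm{id}$. Constants are represented by fresh variables with singleton languages.

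The normal form of $U=T(V)$ has an equation $x_p=x$ for each occurrence $p$ of a variable $x$, together with
$$z=U',\qquad z'=V',\qquad z=T(z').\tag{2}$$
Here $x_p,z,z'$ are fresh, and $U',V'$ are $U,V$ written in the copies $x_p$. All these functions are forwardable and backwardable.

Given $R$, concatenate automata for the languages of the occurrences in $U$, joining them by $\epsilon$-moves. Do the same for $V$. Let $\mathcal A$ be the product of these two automata with the transducer for $T$. We assume that each transition reads at most one letter and writes at most one letter, and that the joining moves are separate transitions.

Each state of $\mathcal A$ belongs to a *cell* $(p,q)$, where $p$ and $q$ are the current occurrences in $U$ and $V$. A run never returns to a cell that it has left. Call $\{p,q\}$ a *long link* if, for every $n$, some accepting run reads at least $n$ letters and writes at least $n$ letters inside the cell $(p,q)$.

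A *long chain* in a set of transducer equations is a nonempty cyclic sequence of occurrences $p_1,p_1',\dots,p_r,p_r'$ such that, with indices modulo $r$:

- each $\{p_i,p_i'\}$ is a long link, and
- $p_i'$ and $p_{i+1}$ are different occurrences of the same variable.

If every pair of opposite occurrences counted as a link, these would be the chains of [1].

**Definition 4.6.** Let $E$ be a set of equations and $C$ a set of transducer equations. The constraint $E\wedge C\wedge R$ is *almost orderable* if all of $E$ can be removed while $C$ stays in place, and $C$ has no long chain with respect to $R$.

Orderable constraints are the case $C=\emptyset$. The inclusion is strict. In Section 2.2, with the obvious transducer, every long link contains the only occurrence of $x$ or of $z$. So there is no long chain.

Given $E$, $C$ and automata for $R$, Definition 4.6 can be checked in polynomial time. By pumping, it suffices to test each link with $n$ equal to the number of states of $\mathcal A$. This is a reachability question with two counters bounded by $n$.

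**Theorem 4.7.** *Every unsatisfiable almost orderable constraint has an RCP refutation.*

*Proof.* First apply the propagations that remove $E$. By Lemma 3.2, each open leaf carries languages for which $C$ is unsatisfiable. Shrinking languages creates no long link. By Theorem 4.2(2), it therefore suffices to prove the following: if $C\wedge R$ has no long chain and its normal form has a profinite solution $\sigma$, then it is satisfiable.

Fix an equation of $C$. The three equations (2) are orderable, so by Lemma 4.4 they have solutions in words converging to $\sigma$. We have $\sigma(x_p)=\sigma(x)\in\overline{R(x)}$, so almost all of these solutions give accepting runs of $\mathcal A$. Call the words that a run reads and writes inside a cell the two *pieces* of that cell. Pass to a subsequence on which:

- all runs visit the same cells, with the same entry and exit states;
- every piece converges in $\widehat{\Sigma^*}$;
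- in each visited cell that is not a long link, one of the pieces is constant.

Do this for each equation of $C$, and introduce a fresh variable for each piece. For a visited cell $c$, let $\rho_c$ be the rational relation of runs inside $c$ from its entry state to its exit state. Let $\psi$ consist of $R$ and the following:

- For each occurrence $p$ of a variable $x$, an equation $O_p$ stating that $x$ is the concatenation of the pieces belonging to $p$.
- For each visited long link $c$, an atom $L_c$ stating that its pieces are related by $\rho_c$.
- For each other visited cell $c$, two regular constraints. One fixes the constant piece, and the other requires the second piece to be related to that constant by $\rho_c$.

The limits of the pieces extend $\sigma$ to a profinite solution of $\psi$. A solution of $\psi$ in words solves $C\wedge R$, because the runs inside the cells join up to accepting runs. By Lemma 4.4, it remains to delete all the atoms $O_p$ and $L_c$.

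Suppose that deletion stops at a nonempty set $D$. If $L_c\in D$ with $c=(p,q)$, then $O_p,O_q\in D$, since otherwise a piece of $c$ would occur only once. So $D$ contains some $O_p$.

Any $O_p\in D$ is not removable forwards, so one of its pieces occurs in some $L_c\in D$. This gives a long link $\{p,p'\}$ with $O_{p'}\in D$. Since $O_{p'}$ is not removable backwards, its variable has another occurrence $p''$ with $O_{p''}\in D$. Iterating $p\mapsto p''$ eventually repeats an occurrence and yields a long chain, a contradiction. ∎

## 5 Lower Bounds

### 5.1 Robust Completeness Forces Orderability

A *word system* is a finite set of equations $x=W$ with $W\in X^+$. Any conjunction of word equations can be brought into this form by naming the sides and moving the constants into regular constraints. An equation of a word system is removable exactly when one of its sides consists of variables that occur only once in the system.

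An equation *follows from* a word system $B$ if it holds in the semigroup $X^+/B$ presented by $B$.

**Theorem 5.1.** *For a word system $E$, the following are equivalent.*

1. *One finite sequence of propagations refutes every unsatisfiable $E\wedge R$, however preimages are decomposed.*
2. *RCP is robustly complete for $E$.*
3. *Every unsatisfiable $E\wedge R$ has a canonical refutation.*
4. *$E$ has an orderable subset from which all its equations follow.*

*These conditions can be decided in polynomial time.*

The difficult implication is from (3) to (4). If (4) fails, we find subsets of a finite group that satisfy the equations as sets, although no choice of elements from them does. We use four lemmas, proved in Appendix B. For a family $(S_x)_{x\in X}$ of subsets of a semigroup, write $S_W=S_{y_1}\cdots S_{y_k}$ when $W=y_1\cdots y_k$.

The first lemma says that canonical proofs cannot eliminate a solution in sets.

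**Lemma 5.2.** *Let $h:\Sigma^*\to G$ be a morphism onto a finite group. Let $S_x\subseteq G$ be nonempty sets with $S_x=S_W$ for each equation $x=W$ of $E$. Suppose that, for some word $w$, each $R(x)$ contains $h^{-1}(S_x)\cap\Sigma^*w\Sigma^*$. Then $E\wedge R$ has no canonical refutation.*

The second lemma lets us build the sets in a semigroup instead of a group. A semigroup $N$ is *graded* if it has a morphism $\mathrm{wt}$ to the positive integers under addition, with finitely many elements of each weight.

**Lemma 5.3.** *Let $N$ be graded and let $d\ge1$. There are a finite symmetric group $G$ and nonempty sets $P_n\subseteq G$, for $n\in N$, such that $P_nP_{n'}=P_{nn'}$ for all $n,n'$, and the sets $P_n$ with $\mathrm{wt}(n)\le d$ are pairwise disjoint.*

The third lemma extracts a dependency between letters from a failure of orderability. A *length function* of $B$ is a map $\ell:X\to\mathbb N$, extended additively to words, that gives both sides of each equation of $B$ the same length. A *weight* is a length function with positive values.

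Given $\ell$ and $U,V\in X^*$, we call $1,\dots,\ell(U)$ the positions of $U$, and the next $\ell(V)$ numbers the positions of $V$. Two different positions are *tied* if they carry the same letter of $\sigma(UV)$ for every solution $\sigma:X\to\{0,1\}^*$ of $B$ with lengths $\ell$.

**Lemma 5.4.** *Let $B$ be an orderable word system that has a weight, and suppose that $B\cup\{U=V\}$ is not orderable. Then, for some length function of $B$, a position of $U$ is tied to another position of $UV$. The same holds for $V$, possibly with a different length function.*

The last lemma is needed only for the complexity bound.

**Lemma 5.5.** *Whether an equation follows from an orderable word system can be decided in polynomial time.*

*Proof of Theorem 5.1.* Suppose (4) holds for $B\subseteq E$. Then $B$ and $E$ have the same solutions. If $E\wedge R$ is unsatisfiable, Lemma 3.2, applied to $B$, shows that a branch closes once it has performed the propagations that remove $B$, in order. This gives (1). It also gives (2), by König's lemma, since an infinite fair branch would contain these propagations as a subsequence. Each of (1) and (2) implies (3), by choosing canonical decompositions.

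We now describe a test that either verifies (4) or disproves (3).

*Step 1: the test.* Suppose $E$ has no weight. Then $E\wedge R$ is unsatisfiable when $R(x)=\Sigma^+$ for all $x$. Lemma 5.2, with $G$ trivial and $w$ a letter, shows that (3) fails.

Otherwise fix a weight $\mathrm{wt}$. The weight of an equation is the common weight of its sides. Start with $B=\emptyset$ and scan the equations in order of nondecreasing weight. Skip an equation if it follows from $B$. Otherwise add it to $B$, unless this would destroy orderability, in which case stop.

If the scan finishes, then (4) holds. A weight can be found by linear programming, so by Lemma 5.5 the test takes polynomial time.

It remains to disprove (3) when the scan stops at an equation $U=V$, say of weight $d$. At that point:

- $B$ is orderable and $B\cup\{U=V\}$ is not;
- the equations of $B$ have weight at most $d$;
- all equations of $E$ of weight less than $d$ follow from $B$;
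- $U$ and $V$ are different elements of $M=X^+/B$.

*Step 2: two bits that always agree.* Let $\ell_1$ and $\ell_2$ be the length functions that Lemma 5.4 provides for $U$ and $V$. Choose an integer $\kappa\ge1$ such that $\ell_3=\kappa\cdot\mathrm{wt}-\ell_1-\ell_2$ is nonnegative. All these functions are well defined on $M$. For $m\in M$, put
$$F_m=\{m\}\times\{0,1\}^{\ell_1(m)}\times\{0,1\}^{\ell_2(m)}\times\{0,1\}^{\ell_3(m)}.$$
The union $F$ of these sets is a graded semigroup under componentwise multiplication. It satisfies
$$F_mF_{m'}=F_{mm'}\qquad\text{and}\qquad |F_m|=2^{\kappa\,\mathrm{wt}(m)}.$$

We claim that there are maps $p:F_U\to\{0,1\}$ and $q:F_V\to\{0,1\}$, each taking both values equally often, such that
$$p(s(U))=q(s(V))\quad\text{whenever the elements }s(x)\in F_x\text{ satisfy }B.\tag{3}$$
Indeed, the first two binary components of such an $s$ solve $B$ with lengths $\ell_1$ and $\ell_2$. If either tie joins a position of $U$ to a position of $V$, let $p$ and $q$ read these two positions. Otherwise the first tie lies inside $U$ and the second inside $V$. In that case, let $p$ and $q$ be the sums modulo 2 of the respective tied bits. Both sides of (3) are then zero.

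*Step 3: gluing with a twist.* The sets $F_m$ of weight $d$ have the same size. Choose a bijection $\beta_m$ from each of them to one fixed set. Since $U\neq V$ in $M$, and $p,q$ take both values equally often, we can arrange that
$$\beta_U(\alpha)=\beta_V(\alpha')\ \Longrightarrow\ p(\alpha)\ne q(\alpha').\tag{4}$$
Identify elements of $F$ of weight $d$ that have the same $\beta$-value. For each weight above $d$, identify all elements of that weight. This is a congruence, because multiplication strictly increases weights.

The quotient $N$ is graded, and the quotient map is injective on each $F_m$ of weight at most $d$. Let $K_x\subseteq N$ be the image of $F_x$.

Every equation $x=W$ of $E$ satisfies $K_x=K_W$. Below weight $d$, this is because $x=W$ holds in $M$. From weight $d$ on, both sets consist of all elements of $N$ of that weight.

However, no choice of elements from the sets $K_x$ satisfies $B\cup\{U=V\}$. Suppose one did, and lift it to elements $s(x)\in F_x$. The two sides of an equation of $B$ evaluate into the same $F_m$, of weight at most $d$. By injectivity, $s$ satisfies $B$ in $F$. By (3) and (4), the elements $s(U)$ and $s(V)$ then have different images in $N$, a contradiction.

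*Step 4: regular languages.* Apply Lemma 5.3 to $N$ and $d$, and put $S_x=\bigcup_{n\in K_x}P_n$. Then $S_x=S_W$ for every equation of $E$.

Suppose that elements $g(x)\in S_x$ satisfy $E$. Choose $n(x)\in K_x$ with $g(x)\in P_{n(x)}$. For each equation $x=W$ of weight at most $d$, the sets $P_{n(x)}$ and $P_{n(W)}$ intersect, so $n(x)=n(W)$. This contradicts Step 3.

A finite symmetric group is generated by two elements, so there is a surjective morphism $h:\Sigma^*\to G$. With $R(x)=h^{-1}(S_x)$, the constraint $E\wedge R$ is unsatisfiable. By Lemma 5.2, it has no canonical refutation. ∎

### 5.2 Limits of Exact Criteria

Condition (4) of Theorem 5.1 does not characterize plain completeness.

**Proposition 5.6.** *RCP is complete, but not robustly complete, for*
$$E=\{z=xx,\ z=xy,\ z=yx,\ z=yy\}.$$

*Proof.* The system is not orderable. No equation follows from the other three, since they cannot rewrite its right-hand side. By Theorem 5.1, RCP is not robustly complete for $E$.

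Le Saëc, Pin and Weil [14] proved that every finite semigroup is a quotient of a finite semigroup in which $st=s$ implies $t^2=t$. By the left-right dual of this theorem, $ts=s$ implies $t^2=t$ in $\widehat{\Sigma^*}$.

Take a profinite solution of $E$. Apply (1) to $xx=yy$. By symmetry, we may assume $x=yt$ and $y=tx$. Then $t(xx)=yx=xx$, so $t$ is idempotent. Since $x=txt$, it follows that $y=tx=x$. The solution is thus a limit of solutions $x=y=w$, $z=ww$ in words. The assumption of Theorem 4.2(2) holds, since $z=xy$ is forwardable, so Corollary 4.3 applies. ∎

Once transducers are allowed, no decidable condition can replace the one in Corollary 4.3.

**Proposition 5.7.** *For equations over concatenation and rational functions, completeness and robust completeness of RCP are both undecidable.*

*Proof.* Take a deterministic Turing machine whose run on the empty input is $c_0,c_1,\dots$. Let $D$ be the regular language of lists $d_1\#\cdots d_n\#$, with $n\ge0$, of non-rejecting configurations, block-coded over $\Sigma$.

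Let $g$ be the identity on $D$. Let $f$ transform a list in $D$ by deleting its accepting configurations, replacing the others by their successors, and prepending $c_0\#$. Both functions map words outside $D$ to $\epsilon$, and both are rational. Put
$$E=\{x=g(u),\ x=f(x),\ z=zv\}.$$

Suppose the machine rejects. Forward propagation through $g$ gives $R(x)\subseteq D$. Successive forward propagations through $f$ force the prefixes $c_0\#$, $c_0\#c_1\#$, and so on. The language becomes empty when the rejecting configuration is reached. So RCP is robustly complete for $E$.

Suppose the machine accepts. Its run is then a fixed point of $f$ in $D$. The constraint $E\wedge v\in\Sigma^+$ is unsatisfiable, but it has a profinite solution with $z=v=a^\omega$. So RCP is not complete for $E$.

The claim follows because the accepting and the rejecting machines are recursively inseparable. ∎

## 6 Related Work

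**Theoretical Foundations.** The proof system comes from Chen et al. [8], and the closest work is that of Hague et al. [12]. Chains were introduced by Abdulla et al. [1]. Their weakly chaining fragment admits certain length-preserving cycles and is decided by other means than RCP. Przybocki and Barrett [17] relate the termination of Nielsen transformations under length constraints to the acyclicity of a graph, and prove a partial converse. Theorem 5.1 is a converse of a similar kind for propagation.

The compactness argument that passes from finite quotients to profinite solutions is standard in semigroup theory [3]. Coulbois and Khelif [9] showed that equations over free groups can be solvable in all finite quotients without being solvable.

Theorem 5.1 resembles the converse theorems for local consistency in constraint satisfaction [5], and the parity twist in its proof is inspired by that literature. There the relations may be chosen freely, whereas here concatenation is fixed and only the unary constraints may be chosen. Representations of semigroups by products of sets have a long history; see, for example, Trnková [18]. Lemma 5.3 supplies the finite, disjoint representation needed here.

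**String Solvers.** Blahoudek et al. [6] refine languages until they stabilize, and prove termination on chain-free constraints. The decomposition into cells in Section 4.3 is adapted from their product construction and from the splitting of transducers in [1]. Recent solvers strengthen their reasoning with powers and Parikh images [10], or with counts of factors [11]. These methods use integer constraints, so our lower bounds do not apply to them.

## 7 Conclusion and Future Work

The refutations available to RCP with Cut are governed exactly by profinite solutions, and this yields completeness of RCP beyond the orderable fragment. For word systems, the guarantee that is independent of how preimages are split extends exactly to the systems that are orderable up to redundancy.

Three questions remain open. We do not know whether plain completeness is decidable for word systems; Proposition 5.6 shows that a criterion would have to differ from that of Theorem 5.1. We have not classified robust completeness when constants are kept inside the equations. Finally, solvers usually split preimages along the states of an automaton. Their power lies between that of canonical and of unrestricted proofs, and it would be useful to determine it exactly.

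## A Proofs for Section 4

*Proof of Lemma 4.4.* It suffices to show, for every $R$, that if the atoms together with $R$ have a profinite solution $\sigma$, then they have a solution in words. We use induction on the number of atoms. With no atoms, each $\overline{R(x)}$ is nonempty, and hence so is $R(x)$.

Otherwise let $\rho(\bar u,\bar v)$ be the first atom to be deleted, with private variables $\bar u$. Impose $R$ on $\bar u$, and let $Q$ be the recognizable projection to the other positions.

The tuple $\sigma(\bar u,\bar v)$ is a limit of tuples in $\rho$, and almost all of them satisfy the constraints on $\bar u$. So $\sigma(\bar v)$ lies in $\overline Q$, and therefore in the closure of one box of $Q$. Add the components of this box to the constraints on $\bar v$, and delete the atom. Then $\sigma$ is still a profinite solution, so by induction the remaining atoms have a solution in words. Its value on $\bar v$ lies in $Q$. We can therefore reassign $\bar u$ to satisfy $\rho$ and $R$, without affecting any other atom. ∎

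## B Proofs for Section 5

*Proof of Lemma 5.2.* Write $[S,w]=h^{-1}(S)\cap\Sigma^*w\Sigma^*$. This language is nonempty whenever $S$ is, since $h$ maps onto a group. So Close does not apply under the hypothesis. We show that each propagation preserves the hypothesis on some branch, possibly with a longer $w$.

Consider Bwd-Prop on $x=W$. The product of the languages $[S_y,w]$, over the distinct variables $y$ of $W$, is a box. The term $W$ maps it into $[S_W,w]=[S_x,w]\subseteq R(x)$. So it lies in a maximal box of the preimage, and the hypothesis holds on that branch.

Consider Fwd-Prop on $x=y_1\cdots y_k$, where the $y_i$ are distinct. Choose a word $c$ whose prefixes take every value in $G$, and put $w'=w(cw)^{k-1}$. Let $u\in[S_x,w']$, and write $h(u)=g_1\cdots g_k$ with $g_i\in S_{y_i}$.

Fix an occurrence of $w'$ in $u$. For each $i<k$, cut $u$ within the $i$-th copy of $c$, at a point where the prefix of $u$ has value $g_1\cdots g_i$. The $i$-th factor then contains $w$ and has value $g_i$. Hence
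$$[S_x,w']\subseteq R(x)\cap R(y_1)\cdots R(y_k).$$
Since $w$ is a factor of $w'$, the hypothesis holds for all variables with $w'$ in place of $w$. ∎

*Proof of Lemma 5.3.* Adjoin an identity $1$ of weight $0$ to $N$, and let $N_i$ be the set of elements of weight $i$. Choose $b\geq1$ with $|N_i|\le b$ for all $i\le d$, and take a set $\Omega$ of size $b^{d+1}$. For each $i\le d$ separately, choose pairwise disjoint *blocks* $\Omega_m\subseteq\Omega$ of size $b^i$, one for each $m\in N_i$. Thus all blocks of one weight together fit into any single block of larger weight.

Permutations act on the right. For $n\in N$ and $0\le i\le d$, define
$$P_{n,i}=\begin{cases}\{\pi\in\mathrm{Sym}(\Omega):\ \Omega_m\pi\subseteq\Omega_{mn}\text{ for all }m\in N_i\}&\text{if }i+\mathrm{wt}(n)\le d,\\ \mathrm{Sym}(\Omega)&\text{otherwise.}\end{cases}$$
By the choice of block sizes, these sets are nonempty. Let $G=\mathrm{Sym}(\Omega\times\mathbb Z_{d+1})$. Let $P_n$ consist of all permutations
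$$(\omega,i)\mapsto(\omega\pi_i,\ i+\mathrm{wt}(n))\qquad\text{with }\pi_i\in P_{n,i}\text{ for }0\le i\le d.$$
If $\mathrm{wt}(n)\le d$, each element of $P_n$ sends $\Omega_1\times\{0\}$ into $\Omega_n\times\{\mathrm{wt}(n)\}$. These targets are pairwise disjoint, which proves the disjointness claim.

The permutations $\pi_i$ are chosen independently. So for the product formula it suffices to show
$$P_{n,i}\,P_{n',j}=P_{nn',i},\qquad\text{where }j=(i+\mathrm{wt}(n))\bmod(d+1).$$
If $i+\mathrm{wt}(nn')>d$, then the right side and at least one factor on the left are $\mathrm{Sym}(\Omega)$, and we are done. Otherwise $j=i+\mathrm{wt}(n)$, and the left side is clearly contained in the right.

For the converse, take $\pi\in P_{nn',i}$. For $r\in N_j$, let
$$A_r=\bigcup\{\Omega_m\pi:\ m\in N_i,\ mn=r\}.$$
These sets are pairwise disjoint, have size at most $b^{i+1}\le b^j$, and satisfy $A_r\subseteq\Omega_{rn'}$. There are at most $b$ of them, and each block $\Omega_{rn'}$ has size at least $b^{j+1}$. We can therefore enlarge them to pairwise disjoint sets $D_r\subseteq\Omega_{rn'}$ of size exactly $b^j$.

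Choose a permutation $\pi'$ that maps each $\Omega_r$ onto $D_r$. Then $\pi'\in P_{n',j}$. For $m\in N_i$ we have $\Omega_m\pi\subseteq D_{mn}=\Omega_{mn}\pi'$, so $\pi\pi'^{-1}\in P_{n,i}$. Hence $\pi\in P_{n,i}P_{n',j}$. ∎

*Proof of Lemma 5.4.* For $U,V\in X^*$, call the pair $(U,V)$ *free for $B$* if no length function of $B$ ties a position of $U$ to another position of $UV$. In that case every variable of $U$ occurs only once in $UV$, as one sees by using a weight as the length function.

*Claim.* If $(U,V)$ is free for $B$, then equations can be removed from $B$ until no variable of $U$ occurs in the remaining ones, even when the occurrences in $UV$ are counted in deciding removability.

The claim implies the lemma. If $(U,V)$ were free, we could perform these removals in $B\cup\{U=V\}$ and then remove $U=V$ through the side $U$. What remains is a subset of $B$, so $B\cup\{U=V\}$ would be orderable. The statement for $V$ is symmetric.

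We prove the claim by induction on $|B|$. It is trivial for $B=\emptyset$. Otherwise $B$ has an equation $e$ with sides $W$ and $y_1\cdots y_k$, where each $y_i$ occurs only once in $B$. Let $B'=B\setminus\{e\}$. Obtain $U^\circ$ and $V^\circ$ from $U$ and $V$ by erasing $y_1,\dots,y_k$.

Fix any $i$. A length function of $B'$ becomes one of $B$ if we give $y_i$ the length of $W$ and give the other $y_j$ length zero. Every solution of $B$ with these lengths solves $B'$ and satisfies $\sigma(y_i)=\sigma(W)$. So a tie for $B'$ among the positions of $U^\circ$, $V^\circ$ and $W$ gives a tie for $B$, with $y_i$ in the role of $W$. There are three cases.

- **Some $y_i$ occurs in $U$.** Then $(U^\circ W,V^\circ)$ is free for $B'$. Perform the removals given by induction. They remain valid in the presence of $e$, $U$ and $V$, because the variables of $B'$ occur there exactly as often as in $U^\circ WV^\circ$. Afterwards, no variable of $U^\circ W$ occurs in the rest of $B'$. Each variable of $W$ occurs only once in $U^\circ WV^\circ$, so $e$ can now be removed through $W$. No variable of $U$ is then left.

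- **No $y_i$ occurs in $U$, but one occurs in $V$.** Then $(U,V^\circ W)$ is free for $B'$. Perform the removals given by induction, which remain valid as before. Afterwards, no variable of $U$ occurs in the rest of $B'$. None occurs in $W$, by freeness, and so none occurs in $e$.

- **No $y_i$ occurs in $UV$.** Remove $e$ through $y_1\cdots y_k$. The pair $(U,V)$ is free for $B'$, and induction applies. ∎

*Proof of Lemma 5.5.* We use two known theorems.

The *left graph* of a semigroup presentation has the generators as vertices and, for each relation, an edge joining the first letters of its sides. The *right graph* is defined with last letters. Adian's theorem [2, 13] states that if neither graph has a cycle, counting loops and parallel edges, then the semigroup embeds naturally in the group with the same presentation.

Lohrey's theorem [15, 16] states that one can decide in polynomial time whether a word given by a straight-line program is trivial in the free group of rank two. It extends uniformly to all finite ranks through the embedding $x_i\mapsto a^iba^{-i}$.

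Let $B$ be orderable. When an equation is removed, its edge has an endpoint of degree one in each of the two graphs. So both graphs are forests. An equation therefore follows from $B$ if and only if it holds in the group presented by $B$.

Go through the equations in their order of removal. If the sides are $W$ and $y_1\cdots y_k$, with each $y_i$ occurring only once in the remaining system, eliminate the equation and the generator
$$y_k=(y_1\cdots y_{k-1})^{-1}W.$$
The group is free on the generators that survive. Each eliminated generator is defined from generators that are eliminated later or never. These definitions, together with their inverses, thus form a straight-line program of linear size. Lohrey's theorem completes the proof. ∎
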